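\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\botimes}{\mathbin{\bar\otimes}}
\newcommand{\arc}[1]{\langle #1\rangle}
\newcommand{\nid}{\noindent}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A tricategory of all conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

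\begin{document}

\begin{abstract}
Bartels, Douglas, and Henriques organized the conformal nets of finite $\mu$-index into a symmetric monoidal tricategory. We construct a symmetric monoidal tricategory whose objects are all coordinate-free conformal nets, with no assumption on the index or on the energy spectrum. Its morphisms are chains of defects. We then prove that the vacuum sector of a fused defect is the fusion of the vacuum sectors whenever the two-interval inclusion of the middle net carries a suitable operator-valued weight. This condition holds for nets of finite index and for nets of positive energy, and it passes to opposites, sums, and tensor products. Over such nets every chain is equivalent to a single defect.
\end{abstract}

\maketitle

In 2004, Stolz and Teichner asked for a 3-category that deloops the 2-category of von Neumann algebras. Bartels, Douglas, and Henriques announced an answer in 2009: conformal nets, defects, sectors, and intertwiners form a symmetric monoidal tricategory~\cite{BDH}. They gave the complete construction in~\cite{I,III,IV}. From the announcement onward, the objects have been required to have finite $\mu$-index. This excludes the non-rational conformal field theories, beginning with the free boson. It also means that the characterization of the finite nets as the dualizable ones has had to be formulated without an ambient tricategory containing the other nets, as is pointed out in the introduction of~\cite{V}. In this paper we construct such a tricategory, and we extend the fusion theory of defects to a large class of nets of infinite index.

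\section*{Overview and statement of results}

\subsection*{The tricategory of all conformal nets}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects. Two candidates for their composite act on the Connes fusion $L^2(D)\boxtimes_\cB L^2(E)$. One is the \emph{fiber product}, used in~\cite{BDH}, which is defined as a commutant. The other is the \emph{fusion} $D\circledast_\cB E$, used in~\cite{III}, which is generated by the algebras of $D$ and $E$. When $\cB$ has finite index, the two agree and the Hilbert space is their standard form~\cite[Chapters 5 and 6]{III}. The tricategory of~\cite{IV} rests on these facts.

Our first observation is that a tricategory can be built without them. The fiber product on the upper half of the circle is always the commutant of the fusion on the lower half, so the Hilbert space is always an invertible bimodule between the two. We use the fiber product for the source of a sector, the fusion for its target, and this bimodule as the identity. A \emph{chain} of defects is a finite composable sequence of defects.

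\begin{theorem}\label{thm-all}
There is a symmetric monoidal tricategory $\CN$ whose objects are all conformal nets and whose morphisms are the chains of defects. The full sub-bicategory of $\CN(\cA,\cB)$ on the chains of length one is the bicategory of $\cA$-$\cB$-defects, sectors, and intertwiners. Horizontal composition of sectors is Connes fusion.
\end{theorem}

\nid The symmetric monoidal structure is understood in the sense of Segal~\cite{Segal}, as a special $\Gamma$-object in tricategories. As in~\cite{IV}, it comes from the fact that all the composition operations are symmetric monoidal functors.

\subsection*{Fusion of defects at infinite index}
We next ask when a chain can be replaced by a single defect. Write $\cB[x,y]$ for the algebra of the interval $[x,y]$. Say that an operator-valued weight $T$ is \emph{semifinite on} a subalgebra $C$ if the elements $a\in C$ with $T(a^*a)$ bounded are $\sigma$-weakly dense in $C$.

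\begin{definition}\label{def-sf}
An irreducible conformal net $\cB$ has \emph{semifinite index} if there is a faithful normal operator-valued weight from $\cB[-3,3]$ to $\cB[-3,-1]\vee\cB[1,3]$ that is semifinite on $\cB[-2,2]$. A general net has semifinite index if its irreducible summands do.
\end{definition}

\begin{theorem}\label{thm-fusion}
Let $\cA$ and $\cC$ be arbitrary conformal nets, let $\cB$ have semifinite index, and let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects. Then the fusion $D\circledast_\cB E$ equals the fiber product, it is a defect, and there is a unitary isomorphism of sectors
\[
L^2(D\circledast_\cB E)\cong L^2(D)\boxtimes_\cB L^2(E).
\]
\end{theorem}

By a \emph{positive-energy net} we mean a strongly additive, split, diffeomorphism covariant net on the circle with a unique vacuum and positive energy, regarded as a coordinate-free net as in~\cite[\S4]{I}.

\begin{theorem}\label{thm-class}
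Nets of finite $\mu$-index and positive-energy nets have semifinite index. The class of nets of semifinite index is closed under opposites, direct sums, and tensor products.
\end{theorem}

\nid Together these results give the following.

\begin{corollary}\label{cor-sf}
Conformal nets of semifinite index, defects, sectors, and intertwiners form a symmetric monoidal tricategory. More precisely, these nets span a full symmetric monoidal sub-tricategory of $\CN$ in which every morphism is equivalent to a defect and the composite of two defects is equivalent to their fusion.
\end{corollary}

\nid We know of no conformal net that fails to have semifinite index, but we have not proved that there is none. Thus Theorem~\ref{thm-all} holds for all nets, while we leave open whether the hypothesis of Theorem~\ref{thm-fusion} can be dropped.

\subsection*{Background and synopsis}
Several of our tools are borrowed. Constructing the interchange isomorphism from its value on vacuum sectors is the method of~\cite{III}. It depends on the description of normal functors by bimodules, which goes back to Rieffel~\cite{Rieffel}. The proof of Theorem~\ref{thm-fusion} is in the spirit of the commutation theorem for crossed products. It uses Haagerup's operator-valued weights~\cite{Haagerup} and the maps between standard forms that they induce, as in Enock and Nest~\cite{EN}. States with geometric modular flow on several intervals are studied by Longo, Martinetti, and Rehren~\cite{LMR}. The limit of reparametrizations in the proof of Theorem~\ref{thm-class} is adapted from the argument of Flanagan, Fewster, and Hollands for energy inequalities~\cite{FH}.

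In the first section we define sectors between chains, construct their compositions, and prove Theorem~\ref{thm-all}. In the second we prove Theorems~\ref{thm-fusion} and~\ref{thm-class} and give examples. We do not use the finite-index results of~\cite{III,IV}.

\section{Chains of defects and their sectors}

\subsection*{Conformal nets and defects}
We use the definitions of~\cite[Def.~1.1]{I} and~\cite[Def.~1.7]{III}. A conformal net is a continuous functor from intervals to von Neumann algebras satisfying locality, strong additivity, the split property, inner covariance, and the vacuum sector axiom. A defect is a functor on bicolored intervals satisfying isotony, locality, strong additivity, and the vacuum sector axiom. Preduals and Hilbert spaces are separable, and representations are normal.

Nets satisfy Haag duality~\cite[Prop.~1.18]{I}: complementary intervals give mutual commutants on the vacuum sector, and $\cB[x,y]'\cap\cB[x,z]=\cB[y,z]$. The center $Z$ of $\cB(I)$ does not depend on $I$~\cite[\S1.4]{I}. By the split property its multiplication extends to $Z\botimes Z$, so $Z$ is atomic. Hence every net is a direct sum of irreducible nets.

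We repeatedly use the following \emph{reduction principle}; compare~\cite[Lemma~B.24]{III}. If $X_0$ is a faithful module over a von Neumann algebra, then every module has the form $p(X_0\otimes\ell^2)$ for a projection $p\in\End(X_0)\botimes B(\ell^2)$. Therefore a natural transformation between functors built from Connes fusion is determined by its value at $X_0$, and that value can be any bounded operator intertwining the actions of $\End(X_0)$. This correspondence respects products and adjoints and is normal. The same holds for functors of several variables.

\begin{lemma}\label{lem-cut}
Let $\cB[-3,3]$ act on a Hilbert space, and let $Z$ be any von Neumann algebra commuting with it. Put $N(t)=Z\vee\cB[-3,t]$. Then
\[
N(t)\cap\cB[s,t]'=N(s)\qquad\text{for } -3<s<t<3.
\]
\end{lemma}

\begin{proof}
We may assume that $\cB$ is irreducible. The inclusion $\supset$ is locality. Let $x$ belong to the left side. It commutes with $\cB[s,t]$ and $\cB[t,3]$, hence with $\cB[s,3]$. For small $\varepsilon>0$, choose a diffeomorphism supported in $(s,3)$ that takes $t$ to $s+\varepsilon$, and a unitary $u\in\cB[s,3]$ implementing it. Then $x=uxu^*\in N(s+\varepsilon)$.

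Now choose diffeomorphisms that take $s+\varepsilon$ to $s$, are supported in a fixed compact subinterval of $(-3,3)$, and tend smoothly to the identity as $\varepsilon\to0$. By the split property their implementers $u_\varepsilon$ lie in a fixed type I subfactor of $\cB[-3,3]$. By continuity of the net, $\Ad u_\varepsilon\to\id$ on that factor, so after adjusting phases $u_\varepsilon\to1$ strongly. Thus $x=\lim u_\varepsilon xu_\varepsilon^*\in N(s)$.
\end{proof}

\subsection*{The two algebras of a chain}
We evaluate each defect on $[-4,4]$, with the color change at $0$, and put $L^2(D)=L^2(D[-4,4])$. We picture this space on the circle obtained by doubling the interval. Accordingly, left and right multiplication are called the \emph{upper} and \emph{lower} actions. The intervals $[-4,-3]$ and $[3,4]$ are the \emph{collars}, and a doubled collar is a \emph{side} of the circle.

Let $R_\cB$ be the value of $\cB$ on the left side. The reflection $x\mapsto-x$ identifies its value on the right side with $R_\cB^\op$. By the vacuum sector axiom, $L^2(D)$ is an $R_\cA$-$R_\cB$-bimodule for every $\cA$-$\cB$-defect $D$. An unadorned $\boxtimes$ will mean Connes fusion over a side. For a chain $w=(D_1,\dots,D_n)$, put
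\[
H_w=L^2(D_1)\boxtimes\dots\boxtimes L^2(D_n).
\]

We also admit an empty chain $\emptyset$ from each net $\cB$ to itself. We put $H_\emptyset=L^2(\cB[-1,1])$, with collars $[-1,0]$ and $[0,1]$. By~\cite[Thm.~2.13]{I}, the vacuum sector of a conformal circle is canonically identified with the standard form of each of its interval algebras. This gives a unitary bimodule isomorphism $H_\emptyset\cong L^2(R_\cB)$. It is natural in $\cB$ and compatible with tensor products, since it comes from the unique lift of the projective action of the M\"obius group. The associators and unitors of Connes fusion now give coherent identifications
\begin{equation}\label{eq-vac}
H_w\boxtimes H_v\cong H_{wv}
\end{equation}
for all composable chains, where $wv$ is the concatenation.

\begin{definition}
The \emph{lower algebra} $N_w\subset B(H_w)$ is generated by the lower actions of the defects of $w$, omitting the collars that were fused. For the empty chain it is the lower action of $\cB[-1,1]$. The \emph{upper algebra} is the commutant $M_w=N_w'$.
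\end{definition}

\nid For a chain of length two, $M_w$ is the fiber product and $N_w$ is the opposite of the fusion. In general $M_w$ contains the upper actions of the defects, but it need not be generated by them.

Suppose that $w$ ends in $\cB$. Near the right endpoint we use arc length as a coordinate on the circle, positive on the upper half, and write $\cB\arc{s,t}$ for the algebra of an arc. The right side is $R=\cB\arc{-1,1}$. Let $N_w^0$ be defined like $N_w$, with the last collar also omitted, and put
\[
M_w^+=M_w\vee R,\qquad N_w^+=N_w\vee R,\qquad M_w^0=(N_w^+)'.
\]
If $w$ is nonempty, then $N_w^0$, $N_w$, and $N_w^+$ have the form $N(-1)$, $N(0)$, and $N(1)$ of Lemma~\ref{lem-cut}. That lemma gives
\begin{equation}\label{eq-duality}
(M_w^+)'=N_w^0=N_w^+\cap R',\qquad M_w=M_w^0\vee\cB\arc{0,1}.
\end{equation}
For the empty chain these equations are Haag duality and strong additivity. We write ${}^+\!M_w$, ${}^+\!N_w$, and ${}^0\!N_w$ for the corresponding algebras at the left end. Under~\eqref{eq-vac} we have
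\begin{equation}\label{eq-gen}
N_{wv}=N_w^0\vee{}^0\!N_v.
\end{equation}

\subsection*{Sectors between chains}
\begin{definition}
Let $w$ and $v$ be chains from $\cA$ to $\cB$. A \emph{sector} $K\colon w\Rightarrow v$ is a Hilbert space with commuting actions of $M_w$ and $N_v$, such that at each end the actions of the upper and lower collars extend to an action of the side. An \emph{intertwiner} is a bounded map commuting with $M_w$ and $N_v$.
\end{definition}

\begin{lemma}\label{lem-extend}
The actions on a sector $K\colon w\Rightarrow v$ extend to each of the algebras $M_w^+$, ${}^+\!M_w$, $N_v^+$, and ${}^+\!N_v$.
\end{lemma}

\begin{proof}
Choose a diffeomorphism supported in the arc $(-2,0)$ that takes $-1$ to $-\frac12$, and another supported in $(-1,1)$ that takes $-\frac12$ to $0$. Let $u_1\in\cB\arc{-2,0}$ and $u_2\in R$ implement them. The unitary $u=u_2u_1$ acts on both $H_w$ and $K$. On each space it commutes with $M_w^0$ and carries $R$ onto $\cB\arc{0,1}$ by the composite diffeomorphism. By~\eqref{eq-duality}, $uM_w^+u^*=M_w$. So $x\mapsto u^*(uxu^*)u$ defines an action of $M_w^+$ on $K$, and it restricts to the given actions of $M_w^0$ and $R$. The other cases are the same, using $N_v=N_v^0\vee\cB\arc{-1,0}$ for the lower algebras.
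\end{proof}

\nid For chains of length one, conjugations of this kind produce the actions of all bicolored intervals of the circle. We therefore recover the usual sectors and intertwiners~\cite[Chapter~2]{III}.

The space $H_v$ is an invertible bimodule between $M_v$ and $N_v^\op$. We define the \emph{vertical composite} of $K\colon u\Rightarrow v$ and $Y\colon v\Rightarrow w$ by
\[
K\circ Y=K\boxtimes_{N_v^\op}\overline{H_v}\boxtimes_{M_v}Y.
\]
This is a sector. Indeed, by Lemma~\ref{lem-extend} and~\eqref{eq-duality} we can write $Y=p(H_v\otimes\ell^2)$ as an $M_v^+$-module, with $p\in N_v^0\botimes B(\ell^2)$. Then
\begin{equation}\label{eq-vert}
K\circ Y=p(K\otimes\ell^2),
\end{equation}
and the action of the right side on $K$ commutes with $p$. The left side is treated likewise. Formula~\eqref{eq-vert} also shows that $K\circ Y$, with its action of the right side, is defined and functorial for any $N_v^+$-module $K$ and any $M_v^+$-module $Y$.

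The assignment $K\mapsto K\boxtimes_{N_v^\op}\overline{H_v}$ identifies sectors with a full subcategory of $M_u$-$M_v$-bimodules, and it takes vertical composition to Connes fusion. Hence chains, sectors, and intertwiners form a bicategory $\CN(\cA,\cB)$, in which $H_w$ is the identity of $w$. When $v$ has length one, $H_v$ is the standard form and $K\circ Y$ is the usual vertical fusion.

The \emph{horizontal composite} of $K\colon w\Rightarrow v$ and $K'\colon w'\Rightarrow v'$ is $K\boxtimes K'$. By~\eqref{eq-duality}, \eqref{eq-gen}, and the reduction principle, $M_{ww'}$ is the algebra of natural endomorphisms of the functor $(X,X')\mapsto X\boxtimes X'$ on pairs of an $M_w^+$-module and a ${}^+\!M_{w'}$-module. It therefore acts on $K\boxtimes K'$. The actions of $N_v^0$ and ${}^0\!N_{v'}$ extend to $N_{vv'}$, because $K$ and $K'$ embed into multiples of $H_v$ and $H_{v'}$ as modules over $N_v^+$ and ${}^+\!N_{v'}$. These lower actions are module endomorphisms for $M_w^+$ and ${}^+\!M_{w'}$, so they commute with $M_{ww'}$. The two outer sides still act. Thus $K\boxtimes K'$ is a sector $ww'\Rightarrow vv'$.

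For an $M_v^+$-module $X$ and a ${}^+\!M_{v'}$-module $X'$, we define the \emph{interchange isomorphism}
\[
\chi\colon (K\boxtimes K')\circ(X\boxtimes X')\longrightarrow(K\circ X)\boxtimes(K'\circ X')
\]
by the reduction principle. At $(X,X')=(H_v,H_{v'})$, both sides are identified with $K\boxtimes K'$ by~\eqref{eq-vac} and the vertical unitors, and we take $\chi$ to be the identity. This intertwines $N_v^0$ and ${}^0\!N_{v'}$, as the principle requires. The resulting unitary is natural in $X$ and $X'$. It is also natural in $K$ and $K'$ as modules over $N_v^+$ and ${}^+\!N_{v'}$, since this holds at $(H_v,H_{v'})$. For the same reason it commutes with $M_{ww'}$. When $X$ and $X'$ are sectors, it commutes with the lower algebra by naturality and~\eqref{eq-gen}.

The last ingredient is an additional functoriality of composition with an identity sector.

\begin{lemma}\label{lem-whisker}
Let $w$ and $v$ be composable chains. There are a projection $e\in M_v\botimes B(\ell^2)$, with entries in the left collar, and identifications
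\[
H_w\boxtimes Y\cong e(Y\otimes\ell^2)
\]
for all ${}^+\!M_v$-modules $Y$, with the following properties.
\begin{enumerate}
\item[(a)] The algebra $M_{wv}$ acts through a normal homomorphism $M_{wv}\to M_v\botimes B(\ell^2)$ that does not depend on $Y$. In particular, every $M_v$-linear map $t\colon Y\to Y_1$ induces an $M_{wv}$-linear map $t\otimes1\colon H_w\boxtimes Y\to H_w\boxtimes Y_1$.
\item[(b)] For every sector $K$ with target $v$, the interchange isomorphism
\[
(H_w\boxtimes K)\circ(H_w\boxtimes Y)\longrightarrow H_w\boxtimes(K\circ Y)
\]
is natural for all such maps $t$.
\end{enumerate}
The mirror statement holds for composition on the right.
\end{lemma}

\begin{proof}
The algebra $\cB\arc{-2,1}$ acts on $H_w$, and it acts faithfully on $H_\emptyset$. Choose an isometry $s\colon H_w\to H_\emptyset\otimes\ell^2$ that is linear over it. By Haag duality, $e=ss^*$ has entries in the upper left collar. Since $H_\emptyset\boxtimes Y\cong Y$, the map $s\boxtimes1$ gives the identification. It takes the action of $\cB\arc{-2,-1}$ on $H_w$ to that of the lower left collar on $Y$.

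Take $Y=H_v$. The algebra $N_v$ is generated by that collar and ${}^0\!N_v$, so it acts on $e(H_v\otimes\ell^2)=H_{wv}$ through a normal homomorphism $j\colon N_v\to N_{wv}$. Hence $M_{wv}$ commutes with $N_v$, and lies in $e(M_v\botimes B(\ell^2))e$. The reduction principle now gives (a) for every $Y$.

For (b), we reduce to $Y=Y_1=H_v$, so that $t\in N_v$. Both sides of the interchange isomorphism are then $H_w\boxtimes K=e(K\otimes\ell^2)$. The claim is that $j(t)$ acts there as $t\otimes1$. This holds on the generators of $N_v$, hence for all $t$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-all}}
An \emph{icon} between two pseudofunctors that agree on objects is a natural family of 2-cells between their values on 1-cells, compatible with identities and composition. A bicategory enriched in the cartesian 2-category of bicategories, pseudofunctors, and icons is a tricategory~\cite{Shulman,CG}. We show that the bicategories $\CN(\cA,\cB)$ form such a structure. Composition of chains is concatenation, and the identity is the empty chain.

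(1) \emph{Horizontal composition is a pseudofunctor}, with constraints $\chi$ and~\eqref{eq-vac}. The associativity axiom compares two maps for an array of three rows and two columns. Both are natural in the bottom row, regarded as a pair of modules, so we may take that row to consist of identity sectors. Both maps then reduce to $\chi$ for the first two rows. The unit axiom for an identity bottom row is the definition of $\chi$. For an identity top row we reduce the bottom row to identities as well. The axiom then says that the two unitors of an identity agree.

(2) \emph{The unitors $H_\emptyset\boxtimes Y\cong Y\cong Y\boxtimes H_\emptyset$ are icons.} They respect the lower algebras because they do so on generators. Their compatibility with the upper algebras, and with a vertical composite $K\circ Y$, is natural in the module $Y$. For an identity sector $Y$ it holds by the definitions of~\eqref{eq-vac} and $\chi$.

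(3) \emph{The Connes associator $(X\boxtimes Y)\boxtimes Z\cong X\boxtimes(Y\boxtimes Z)$ is an intertwiner.} For the lower algebras this is again checked on generators. For the upper algebra, let $u,v,w$ be the sources of $X,Y,Z$. By the reduction principle we may take $X=H_u$ and $Z=H_w$. Lemma~\ref{lem-whisker} and its mirror image embed both bracketings in $Y\otimes\ell^2\otimes\ell^2$. The associator becomes the identity, by its naturality and its compatibility with the unitors. The two actions of $M_{uvw}$ are given by two homomorphisms to $M_v\botimes B(\ell^2\otimes\ell^2)$ that do not depend on $Y$. They agree on the faithful module $Y=H_v$, so they are equal.

(4) \emph{The associator is an icon.} Compatibility with identities is the coherence of~\eqref{eq-vac}. Compatibility with vertical composition compares two maps for an array of two rows and three columns. By naturality in the four corner entries, we may take the outer columns to consist of identity sectors. Let $K$ and $Y$ be the upper and lower entries of the middle column, and let $v$ be the source of $Y$. By Lemma~\ref{lem-whisker} and the description of the associator in (3), both maps are natural for all $M_v$-linear maps in the variable $Y$. The ranges of the $M_v$-linear maps $H_v\to Y$ span a dense subspace, so we may take $Y=H_v$. The bottom row now consists of identities, and both maps are the associator of the top row.

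(5) The pentagon and triangle axioms are those of Connes fusion over the algebras $R_\cB$. Thus $\CN$ is a tricategory. Note that the empty chain is equivalent to the identity defect $1_\cB$. An invertible sector between them is obtained by twisting one action on $H_\emptyset$ by a diffeomorphism $[-4,4]\to[-1,1]$ that is a translation near each endpoint. Hence every chain $w$ is equivalent to $w1_\cB$.

(6) It remains to treat tensor products. Chains of the same length are tensored term by term. Then $H_{w\otimes w'}\cong H_w\otimes H_{w'}$ and $N_{w\otimes w'}=N_w\botimes N_{w'}$. The commutation theorem for tensor products gives $M_{w\otimes w'}=M_w\botimes M_{w'}$. So we have symmetric monoidal groupoids of nets and of chains of length $n$. We also have symmetric monoidal categories of sectors from chains of length $m$ to chains of length $n$, in which the morphisms are maps covering isomorphisms of chains. The source and target functors are strict. The identity and composition functors are symmetric monoidal, and the constraint isomorphisms are monoidal transformations. For associators and unitors this is a property of Connes fusion, and for $\chi$ it follows by reduction to identity sectors.

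Given a finite set $S$, Segal's construction~\cite{Segal} replaces a symmetric monoidal category by the category of families $(X_U)_{U\subset S}$, equipped with coherent isomorphisms $X_U\otimes X_V\cong X_{U\sqcup V}$ and $1\cong X_\emptyset$. It is 2-functorial and preserves pullbacks along strict functors. Applying it to all the categories above yields a tricategory $\CN(S)$, strictly functorial in the pointed set $S_+$.

Restriction to singletons gives $\CN(S)\to\CN^S$. It is surjective on objects and an equivalence on categories of sectors. Every tuple of chains of equal length lifts, and by (5) every tuple of chains is equivalent to such a tuple. So the restriction is a triequivalence, and $S\mapsto\CN(S)$ is a special $\Gamma$-object. \qed

\section{Nets of semifinite index and fusion of defects}

\subsection*{Operator-valued weights}
In this section, weights and operator-valued weights are faithful, normal, and semifinite. For a weight $h$, write $\fn_h=\{x:h(x^*x)<\infty\}$, let $\Lambda$ be the GNS map, and put $\xi z=Jz^*J\xi$. We use the following results from~\cite{Haagerup} and~\cite[\S VIII.3, \S IX.4]{Takesaki}.
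\begin{enumerate}
\item[(W1)] Let $\varphi$ be a faithful normal state on a subalgebra. Then $h=\varphi\circ T$ for an operator-valued weight $T$ if and only if $\sigma^h$ restricts to $\sigma^\varphi$.
\item[(W2)] For $x,y\in\fn_h$ we have $xJ\Lambda(y)=\Lambda(x)y^*$. If $z$ is entire for $\sigma^h$, then $xz\in\fn_h$ and $\Lambda(xz)=\Lambda(x)\sigma^h_{i/2}(z)$.
\item[(W3)] Let $\alpha$ be a continuous one-parameter automorphism group of a subalgebra $G$. Suppose that for every $\alpha$-entire $g\in G$ we have $\fn_hg\subset\fn_h$ and $h(y^*xg)=h(\alpha_i(g)y^*x)$ for all $x,y\in\fn_h$. Then $\sigma^h$ restricts to $\alpha$.
\end{enumerate}

Let $\cB$ be an irreducible net of semifinite index. We name the following algebras:
\begin{align*}
L&=\cB[-3,3], & L_0&=\cB[-3,-1]\vee\cB[1,3],\\
C&=\cB[-2,2], & C_0&=\cB[-2,-1]\vee\cB[1,2],\\
G&=\cB[-1,1], & O&=\cB[-3,-2]\vee\cB[2,3].
\end{align*}
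Let $T\colon L\to L_0$ be as in Definition~\ref{def-sf}. Let $\fa$ be the dense left ideal of $C$ consisting of the elements $a$ with $T(a^*a)$ bounded. Fix a faithful normal state $\psi$ on $L_0$. The modular group of $\psi\circ T$ preserves $L_0$, hence also $L_0'\cap L=G$. Let $\alpha$ be its restriction to $G$.

\begin{lemma}\label{lem-VW}
There are bounded maps $V_a,W_a\colon L^2(L_0)\to L^2(L)$, respectively linear and antilinear in $a\in\fa$, with the following properties.
\begin{enumerate}
\item[(a)] $V_a$ intertwines the lower actions of $L_0$ and the upper actions of $O$. The map $W_a$ intertwines the upper actions of $L_0$ and the lower actions of $O$.
\item[(b)] Let $a,b\in\fa$, $c\in C$, and $y\in C_0$, and let $g\in G$ be $\alpha$-entire. Then $by$ and $bg$ lie in $\fa$, and
\begin{align*}
aW_b\xi&=(V_a\xi)b^*, & W_{cb}\xi&=(W_b\xi)c^*,\\
W_{by}\xi&=W_b(\xi y^*), & gW_b&=W_{b\,\alpha_{i/2}(g)^*}.
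\end{align*}
\item[(c)] The ranges of the $V_a$ span a dense subspace, and their common kernel is zero. The same holds for the $W_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the GNS map of $\psi\circ T$. Define $V_a(y\psi^{1/2})=\Lambda(ay)$ for $y\in L_0$, and put $W_a=JV_aJ$. Then $V_a^*V_a=T(a^*a)$. The map $V_a$ intertwines the lower actions of $L_0$ by (W1) and (W2). It intertwines the upper actions of $O$ because $O$ commutes with $a$. Conjugating by $J$ completes (a).

By (W2),
\[
aW_b(y\psi^{1/2})=ayJ\Lambda(b)=\Lambda(ay)b^*,
\]
which is the first identity in (b). Clearly $V_{cb}=cV_b$ and $V_{by}=V_by$. Since $g$ commutes with $L_0$, (W2) gives $\Lambda(bgy)=\Lambda(by)\alpha_{i/2}(g)$ for $y\in L_0$. Thus $bg\in\fa$ and $V_{bg}\xi=(V_b\xi)\alpha_{i/2}(g)$. Conjugating these relations by $J$, and replacing $g$ by $\alpha_{i/2}(g)^*$, gives the other three identities.

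The same relations show that the closed span of the ranges of the $V_a$ is invariant under the upper action of $O\vee C=L$ and the lower action of $L_0\vee G=L$. It is nonzero and $L$ is a factor, so it is all of $L^2(L)$. The projection $q\in L_0$ onto the common kernel satisfies $T(qa^*aq)=0$. Hence $aq=0$ for all $a\in\fa$, and $q=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-fusion}}
The minimal central projections of $\cB$ are central in the algebras of $D$ and $E$, and all the constructions decompose along them. So we assume that $\cB$ is irreducible.

Translate the coordinates so that $D$ lies on $[-7,1]$ and $E$ on $[-1,7]$. The color changes are at $-3$ and $3$, and the fused collars are $[0,1]$ and $[-1,0]$. Put $H=L^2(D)\boxtimes L^2(E)$. Let $N$ be its lower algebra and $M=N'$ its upper algebra, the fiber product. Let $Q\subset M$ be the fusion, generated by the upper actions of $D[-7,0]$ and $E[0,7]$. We will construct a weight on $M$ whose GNS space is $H$, and then compute its modular conjugation.

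(1) \emph{Transfer of the maps $V_a$ and $W_a$.} Let $S$ be the value of $\cB$ on the arc obtained by doubling $[-2,1]$ at $1$. Let $\widetilde S$ be its value on the arc obtained by doubling $[-1,2]$ at $-1$. By the vacuum sector axiom, $L^2(D)$ is an $S$-module and $L^2(E)$ is an $\widetilde S$-module. We compare them with the faithful modules
\[
X_0=L^2(\cB[-3,1]),\qquad Y_0=L^2(\cB[-1,3]).
\]
By Haag duality and strong additivity, $\End(X_0)$ is generated by the upper and lower actions of $\cB[-3,-2]$, and $\End(Y_0)$ by those of $\cB[2,3]$.

The fusion of two vacuum sectors of a net along an interval is a vacuum sector~\cite[Cor.~1.34]{I}. Thus $X_0\boxtimes Y_0\cong L^2(L)$, compatibly with the upper and lower actions. Choose a diffeomorphism $[-7,1]\to[-7,-1]$ that is the identity on $[-7,-2]$. Together with its mirror image, it gives identifications
\[
X_0\otimes Y_0\cong L^2(L_0),\qquad L^2(D)\otimes L^2(E)\cong L^2(Q_0),
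\]
where $Q_0=D[-7,-1]\botimes E[1,7]$.

By Lemma~\ref{lem-VW}(a), the maps $V_a$ and $W_a$ intertwine $\End(X_0)$ and $\End(Y_0)$. They therefore extend to natural transformations $X\otimes Y\to X\boxtimes Y$. Evaluating these gives maps
\[
V_a,W_a\colon L^2(Q_0)\longrightarrow H,
\]
for which we keep the same names. Likewise the upper and lower actions of $C$ on $L^2(L)$ extend to natural transformations. On $H$ they extend the given actions of $\cB[-2,0]$ and $\cB[0,2]$. Parts (b) and (c) of the lemma are statements about natural transformations, so they hold for the new maps.

The new map $W_a$ intertwines both actions of $D[-7,-2]$ and $E[2,7]$, because these act by module endomorphisms. It also intertwines the upper action of $C_0$, because it does so at $(X_0,Y_0)$. By strong additivity it intertwines the upper actions of $D[-7,-1]$ and $E[1,7]$. By (c), those actions on $H$ combine to a faithful normal action of $Q_0$, and we regard $Q_0$ as a subalgebra of $Q$. In the same way, $V_a$ intertwines the lower actions of $Q_0$.

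(2) \emph{An operator-valued weight $M\to Q_0$.} For $x\in M_+$ and $\xi\in L^2(Q_0)$, put
\[
\widetilde T(x)(\xi)=\sup\,\{\langle xW_b\xi,W_b\xi\rangle : b\in\fa,\ \|b\|<1\}.
\]
If $b^*b\le b_1^*b_1$, then $b=cb_1$ for a contraction $c\in C$. Since $W_b\xi=(W_{b_1}\xi)c^*$ and $x$ commutes with the lower action, we get $W_b^*xW_b\le W_{b_1}^*xW_{b_1}$. The elements $b^*b$ form the open unit ball of a hereditary cone, so they are upward directed. Hence $\widetilde T$ is an additive normal map into the extended positive part of $B(L^2(Q_0))$.

The form $\widetilde T(x)$ is invariant under the lower action of the unitaries of $D[-7,-2]$ and $E[2,7]$, which commute with $x$ and with every $W_b$. It is invariant under the lower action of a unitary $u\in C_0$, because $W_b(\xi u^*)=W_{bu}\xi$. These operators generate the commutant of $Q_0$. So $\widetilde T(x)$ lies in the extended positive part of $Q_0$.

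We have $\widetilde T(y^*xy)=y^*\widetilde T(x)y$ for $y\in Q_0$, and $\widetilde T$ is faithful by (c). The identity $aW_b\xi=(V_a\xi)b^*$ shows that $\widetilde T(a^*a)$ is bounded for $a\in\fa$. Since $1$ lies in the $\sigma$-weak closure of $\fa$, the map $\widetilde T$ is semifinite.

(3) \emph{The GNS space is $H$.} Fix a faithful normal state $\varphi$ on $Q_0$. Put $\xi_0=\varphi^{1/2}$ and $h=\varphi\circ\widetilde T$. We claim that for each $x\in\fn_h$ there is a unique vector $\lambda(x)\in H$ with
\begin{equation}\label{eq-lambda}
\lambda(x)b^*=xW_b\xi_0\qquad\text{for all } b\in\fa,
\end{equation}
and that $\|\lambda(x)\|^2=h(x^*x)$.

The vectors $\eta_b=xW_b\xi_0$ satisfy $\eta_{cb}=\eta_bc^*$ and $\|\eta_b\|\le h(x^*x)^{1/2}\|b\|$. Choose a net of positive contractions $e_j\in\fa$ with $\|be_j-b\|\to0$ for all $b\in\fa$. Any weak limit point of $\eta_{e_j}$ satisfies~\eqref{eq-lambda} and has norm at most $h(x^*x)^{1/2}$. The reverse inequality follows from~\eqref{eq-lambda} and the definition of $h$. Uniqueness holds because $\fa$ is dense in $C$.

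By uniqueness, $\lambda$ is left $M$-linear, and $\lambda(ay)=V_a(y\xi_0)$ for $a\in\fa$ and $y\in Q_0$. These vectors span a dense subspace. So $\lambda$ identifies $H$ with the GNS space of $h$. Let $J_h$ be its modular conjugation.

(4) \emph{The lower action is the standard one.} We continue to write $\xi z$ for the given lower action on $H$. We show that it equals $J_hz^*J_h\xi$ for $z\in Q_0$ and for $z\in G$.

By (W1), $\sigma^h$ restricts to $\sigma^\varphi$. For entire $z\in Q_0$ we have
\[
\lambda(ayz)=V_a\bigl(y\xi_0\,\sigma^\varphi_{i/2}(z)\bigr)=\lambda(ay)\,\sigma^h_{i/2}(z).
\]
Comparison with (W2) proves the claim for $Q_0$.

Let $g\in G$ be $\alpha$-entire and let $x\in\fn_h$. By the last identity of Lemma~\ref{lem-VW}(b), $xgW_b\xi_0=\lambda(x)\alpha_{i/2}(g)b^*$. Hence $xg\in\fn_h$ and
\begin{equation}\label{eq-g}
\lambda(xg)=\lambda(x)\,\alpha_{i/2}(g).
\end{equation}
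Since $\alpha_{i/2}(g)^*=\alpha_{i/2}(\alpha_i(g)^*)$, it follows for $x,y\in\fn_h$ that
\[
h(y^*xg)=\langle\lambda(x)\alpha_{i/2}(g),\lambda(y)\rangle
=\langle\lambda(x),\lambda(y\,\alpha_i(g)^*)\rangle
=h(\alpha_i(g)y^*x).
\]
By (W3), $\sigma^h$ restricts to $\alpha$ on $G$. Comparing~\eqref{eq-g} with (W2) proves the claim for $G$.

(5) By strong additivity, the lower actions of $D[-7,0]$ and $E[0,7]$ are given by $z\mapsto J_hz^*J_h$. Thus $N=J_hQJ_h$. On the other hand, $N=M'=J_hMJ_h$. Therefore $Q=M$, and $H\cong L^2(Q)$ as bimodules.

Finally we check the axioms of a defect for $D\circledast_\cB E$. For nested genuinely bicolored intervals, both fusion algebras can be computed on the same faithful modules~\cite[Prop.~1.23]{I}, which gives isotony. Locality and strong additivity hold because they hold for the generating algebras. All genuinely bicolored intervals are isomorphic, so the vacuum sector axiom need only be checked on $L^2(Q)\cong H$. There the required actions of $\cA$ and $\cC$ are inherited from $L^2(D)$ and $L^2(E)$. By strong additivity, the bimodule isomorphism is an isomorphism of sectors. \qed

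\subsection*{Half-lines in positive-energy nets}
Let $\cB$ be a positive-energy net with vacuum state $\omega$, and identify the circle with $\RR\cup\{\infty\}$. The modular group of $\omega$ on an interval algebra is the dilation group of the interval, and the modular conjugation acts by reflection~\cite{BGL}.

Let $\Theta(f)$ be the stress-energy operator generating the flow of a smooth vector field $f\partial_x$ on the circle. These operators have a common core, on which they are linear in $f$, and they have vacuum expectation zero. The operator $P=\Theta(1)\ge0$ generates translations. If $f\ge0$ vanishes on an interval, then $f\partial_x$ has compact support in another M\"obius chart. In that case $\Theta(f)$ is bounded below, by the inequality of Fewster and Hollands~\cite[Thm.~4.1]{FH}.

\begin{proposition}\label{prop-half}
Every operator-valued weight $T$ from $A=\cB[0,\infty]$ to $A_1=\cB[1,\infty]$ is semifinite on $\cB[0,2]$.
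\end{proposition}

\begin{proof}
We first construct elements $a\in A$ with $T(a^*a)$ bounded. We then move them into $\cB[0,2]$ by conjugating with unitaries of $A_1$ and taking limits.

Let $\varphi=\omega|_{A_1}$, let $h=\varphi\circ T$, and let $w_t=(D\omega:Dh)_t\in A$ be the Connes cocycle. On $A_1$ we have $\Ad w_t=\sigma^\omega_t\sigma^\varphi_{-t}$. This is a product of opposite dilations about $0$ and $1$, hence translation by some $s=s(t)>-1$. Let $k$ be a Gaussian of integral one, and put
\[
a=\int k(t)w_t\,dt,\qquad c=\int|k(t-\tfrac i2)|\,dt.
\]
Let $y\in A_1$ be entire, and put $y'=\sigma^\varphi_{i/2}(y)$. Applying (W2) to the balanced weight of $\omega$ and $h$ on $M_2(A)$ gives
\[
h(y^*a^*ay)^{1/2}=\Bigl\|\int k(t-\tfrac i2)\,\omega^{1/2}w_ty'\,dt\Bigr\|\le c\,\varphi(y^*y)^{1/2}.
\]
Here we used $\omega(w_ty'y'^*w_t^*)=\varphi(y'y'^*)=\varphi(y^*y)$, which holds by translation invariance. By lower semicontinuity, $T(a^*a)\le c^2$. So $a$ belongs to
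\[
\mathcal K=\{x\in A:\|x\|\le1,\ T(x^*x)\le c^2\}.
\]
This set is convex and strongly closed, hence weakly closed. It is invariant under conjugation by unitaries of $A_1$.

Next, let $g$ be a diffeomorphism of $\RR$ that is the identity on $(-\infty,r]$, with $r\ge1$, and a translation near $+\infty$. We claim that $g$ is implemented on $A$ by a unitary in $\cB[r,\infty]$. By Connes' cocycle theorem, the commutator of $\sigma^\omega_t$ with any automorphism of $A$ is inner. Apply this to diffeomorphisms of $[0,\infty]$ that are the identity near $0$ and translations near $\infty$. The resulting commutators are again of this form, and every translation occurs. One of them agrees with $g$ near both endpoints, so $g$ is inner by inner covariance. Haag duality places its implementer in $\cB[r,\infty]$. By strong additivity, the implementer acts by $g$ on the algebras of all bounded intervals of $\RR$.

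Choose a smooth $f\ge0$ that vanishes on $[2,3]$ and equals $1$ outside $(1,4)$. Put $f_n=(1-\frac1n)f+\frac1n$. Let $g_n$ be the solution of $g_n'=f_n\circ g_n$ that is the identity on $(-\infty,1]$, and let $u_n\in A_1$ implement it. Since $g_n$ conjugates translations to the flow of $f_n\partial_x$, irreducibility gives
\[
u_nPu_n^*=\Theta(f_n)+c_n
\]
for real constants $c_n$. These constants are bounded, because
\[
-c_n=\inf\spec\Theta(f_n)\in[\,\inf\spec\Theta(f),\,0\,].
\]
Pass to a subsequence along which $c_n\to c_\infty$. The operators $\Theta(f_n)$ converge to $\Theta(f)$ on a common core, hence in the strong resolvent sense. Therefore
\[
u_nw_tu_n^*=u_ne^{isP}u_n^*e^{-isP}w_t\ \longrightarrow\ w_t':=e^{isc_\infty}e^{is\Theta(f)}e^{-isP}w_t
\]
strongly, and $\int k(t)w_t'\,dt\in\mathcal K$.

The unitary $w_t'\in A$ acts on $\cB[2,\infty]$ by the flow of $f\partial_x$. By the claim above, that action is implemented by a unitary $z_t\in\cB[3,\infty]$. Haag duality gives $w_t'=v_tz_t$ with $v_t\in\cB[0,2]$.

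Now let $\tilde u_m\in A_1$ implement a diffeomorphism that is the identity on $(-\infty,2]$ and translation by $m$ on $[3,\infty)$. Any weak limit point of $e^{imP}z_te^{-imP}$ commutes with the algebras of all bounded intervals, so it is the scalar $\omega(z_t)$. Hence $\tilde u_mw_t'\tilde u_m^*\to\omega(z_t)v_t$ weakly, and
\[
\int k(t)\,\omega(z_t)v_t\,dt\ \in\ \mathcal K\cap\cB[0,2].
\]
By the split property, $\omega(z_t)v_t$ is the slice $(\id\otimes\omega)(w_t')$. It is therefore weakly continuous in $t$, with value $1$ at $t=0$. As the Gaussian $k$ concentrates at $0$, the integrals tend weakly to $1$. This proves the proposition.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-class}}
We use the notation $L$, $L_0$, $C$, $G$ introduced before Lemma~\ref{lem-VW}.

(1) Let $\cB$ be irreducible of finite index. Then there is a faithful normal conditional expectation $\epsilon\colon G'\cap L\to L_0$. By the split property there is a type I factor $F$ with $G\subset F\subset C$. An inclusion admits an operator-valued weight if and only if the inclusion of commutants does~\cite{Haagerup}. So a faithful normal state on $G$ yields an operator-valued weight $T_F\colon F\to G'\cap F$. Write $L=F\botimes(F'\cap L)$. Then $\epsilon\circ(T_F\otimes\id)$ is an operator-valued weight $L\to L_0$. It is semifinite on $F$, hence on $C$.

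(2) Let $\cB$ have positive energy. We first construct an operator-valued weight $L\to L_0$. Let $X$ be the M\"obius vector field generating $\sigma^\omega=\Ad\Delta^{it}$ on $L$. Choose diffeomorphisms from $[-3,-1]$ and $[1,3]$ onto $[-3,3]$ that are the identity near $-3$ and near $3$, respectively. Pull back $\omega$ along each, and let $\psi$ be the product state on $L_0$. Its modular group is the flow of the two pullbacks of $X$.

Choose a smooth vector field $Y$ on the circle that equals these pullbacks on the two intervals and equals $X$ outside $[-3,3]$. The unitaries $e^{it\Theta(Y)}\Delta^{-it}$ commute with $L'$, so they form a $\sigma^\omega$-cocycle in $L$. By the converse of Connes' cocycle theorem~\cite[\S VIII.3]{Takesaki}, there is a weight on $L$ with modular group $\Ad e^{it\Theta(Y)}$. This group restricts to $\sigma^\psi$. By (W1), there is an operator-valued weight $T\colon L\to L_0$.

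(3) We show that $T$ is semifinite on $C$. By diffeomorphism covariance and reflection, Proposition~\ref{prop-half} applies to every configuration of intervals of the same shape, and to its mirror image. Let $\rho$ be a faithful normal state on $\cB[-3,-1]$. By the proposition, the operator-valued weight
\[
(\rho\otimes\id)\circ T\colon\cB[-3,3]\to\cB[1,3]
\]
is semifinite on $\cB[-3,2]$.

For $a\in\cB[-3,2]$, the element $T(a^*a)$ is invariant under the unitaries of $\cB[2,3]$. It therefore lies in the extended positive part of $\cB[-3,-1]\botimes\cB[1,2]$. If $(\rho\otimes\id)T(a^*a)$ is bounded, then $T(a^*a)$ has no infinite part. Its spectral projections $e_n$ for $[0,n]$ then increase to $1$, and $T(e_na^*ae_n)$ is bounded. So $T$ restricts to a semifinite operator-valued weight
\[
\cB[-3,2]\to\cB[-3,-1]\botimes\cB[1,2].
\]
The mirror argument, applied to this restriction, shows that $T$ is semifinite on $\cB[-2,2]$.

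(4) Definition~\ref{def-sf} is unchanged on passing to opposite algebras, and it is stable under direct sums by construction. For a tensor product of irreducible nets, take the tensor product of the operator-valued weights~\cite{Haagerup}. It is bounded on $a^*a\otimes b^*b$ whenever the two factors are bounded on $a^*a$ and $b^*b$. \qed

\subsection*{Proof of Corollary~\ref{cor-sf}, and examples}
By Theorem~\ref{thm-class}, the nets of semifinite index span a symmetric monoidal sub-tricategory of $\CN$. Theorem~\ref{thm-fusion} identifies the upper algebra, the lower algebra, and the identity sector of a chain $(D,E)$ with those of the defect $D\circledast_\cB E$. The chain and the defect are therefore equivalent. Composition preserves equivalences, so by induction every nonempty chain is equivalent to a defect. The empty chain is equivalent to the identity defect. \qed

\begin{example}[Non-rational chiral theories]
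The $U(1)$-current net and the Virasoro net with $c=1$ are strongly additive~\cite{BSM,Xu} and split~\cite{MTW}. Each has infinitely many irreducible sectors, hence infinite $\mu$-index. By Theorem~\ref{thm-class}, both have semifinite index.
\end{example}

\begin{example}[Two chiralities]
Let $\cA$ and $\cB$ be positive-energy nets, and let $\cC$ be any coordinate-free net of finite index. In general $\cA\otimes\cB^\op\otimes\cC$ has neither positive energy nor finite index, but it has semifinite index. In particular, along with each positive-energy net $\cA$, the tricategory of Corollary~\ref{cor-sf} contains $\cA^\op$ and the evaluation and coevaluation defects of~\cite{BDH}.
\end{example}

\end{document}
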